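\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\let\le\leqslant \let\ge\geqslant
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}{Proposition}[section]
\newtheorem*{LEM*}{Lemma}
\newtheorem*{COR*}{Corollary}
\theoremstyle{definition}
\newtheorem*{DEF*}{Definition}
\numberwithin{equation}{section}

\title[The basic representation of $O(n,1)^X$ and harmonic measures]
{The commutative model of the basic representation of $O(n,1)^X$
by way of harmonic measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{tocdepth}{1}
{\footnotesize\tableofcontents}

\section{Introduction}

Let $G=O(n,1)$, $n\ge2$, and let $X$ be a standard Borel space, for instance a
manifold, carrying a finite nonzero measure $m$ without atoms. Bounded Borel
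maps $X\to G$, multiplied pointwise, form the current group $G^X$. Its basic
representation is due to Vershik, Gelfand and Graev \cite{VGG73,VGG74,GGV85}.
For $SL(2,\RR)$ they also found a model in which unipotent currents act by
multiplication \cite{VGG83}. The measure behind that model was later studied
as the infinite-dimensional Lebesgue measure \cite{TVY,V07}.

Vershik and Graev \cite{VG05} obtained such a model for every $n$, in the $L^2$
space of a $\sigma$-finite measure $\nu$ on vector distributions. Their main
result \cite[Theorems 5.1--5.3]{VG05} has three parts.
\begin{itemize}
\item[(a)] Block triangular currents act in $L^2(\nu)$ by explicit
multiplications and substitutions, and this action is unitary and irreducible.
\item[(b)] The action extends to $G^X$, and the extension is equivalent to the
basic representation.
\item[(c)] On the cylinder subspaces of $L^2(\nu)$, step currents act by tensor
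products of complementary series. In particular, the involution is given there
by a Bessel kernel.
\end{itemize}
This note proves all three parts, as Theorems~\ref{thm:B}, \ref{thm:G}
and~\ref{thm:I}.

There are two earlier routes to the representation. The one in \cite{VG05}
develops the Fourier model of the complementary series, embeds these
representations in their tensor products, approximates $\nu$ with the help of
Bessel asymptotics, and passes to an inductive limit. The later one, through
integral and Poisson models \cite{VG09,VG11}, is summarized in
\cite{VG08,VG13}, and my comparison is with these summaries. It starts from the
special representation of $G$ and its cocycle, matches spherical functions with
those of the Fock model, and obtains irreducibility from a separate ergodicity
theorem for the Lebesgue measure.

The proof below needs none of these constructions. It rests on a single
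evaluation of Campbell's formula for a Poisson process
(Theorem~\ref{thm:prod}). Inserting point masses into this identity gives the
invariance of $\nu$ and its finite-dimensional projections, and (a) follows.
Inserting harmonic measures gives the scalar products of a total family of
vectors $\Omega_p$, indexed by maps $p$ from $X$ to the Lobachevsky space.
These scalar products come out in a visibly $G^X$-invariant form, so
$U_g\Omega_p=\Omega_{pg^{-1}}$ defines the whole representation at once. This
is (b), and (c) is then a change of variables. For (a) and (b), the only fact
used about representations of $G$ is Harish-Chandra's integral formula, which
serves to write down the state that defines the basic representation.

Several ideas are borrowed. Extending a representation by its action on a total
family of product vectors is the method of Vershik and Graev. The closest
precedent is \cite[\S6]{VG08}, where it is carried out for $SL(2,\RR)$ with
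exponentials indexed by maps into the half-plane; see also \cite{VG09,VG11}.
Measures of Lebesgue type are described through Poisson processes in
\cite{VG11,VG13}. The function $\kappa$ used below and its Fourier transform
occur in \cite[\S4.4]{VG05}, and $\kappa$ is identified in \cite{VG06} as the
spherical vector that generates the special cocycle. Reading invariance off an
integral transform is as in \cite{TVY}, and deducing irreducibility from an
increasing family of irreducible subspaces goes back to \cite{VGG73}. The
simplification consists in placing harmonic measures inside Campbell's formula
and drawing every part of the theorem from the resulting identity.

One point of the statement needs care. In \cite[\S2.3]{VG05} the canonical state
is defined by differentiating the spherical functions of the complementary
series, and I use that definition. The closed expression printed in
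\cite[(2.2)]{VG05} is a different function. The appendices, which the proof
does not use, check that the definition agrees with the Fock model, and show
that (b) would be false if the closed expression were taken as the definition.

\section{Definitions and auxiliary formulas}

\subsection{The light cone and the Lobachevsky space}
Put $N=n-1$. Vectors are rows, $*$ denotes transposition, and $e$ is the unit
matrix of order $N$. For $\gamma\in\RR^N$, $\epsilon\in\RR^*$ and $u\in O(N)$,
let
$$
s=\begin{pmatrix}0&0&1\\0&e&0\\1&0&0\end{pmatrix},\quad
z(\gamma)=\begin{pmatrix}1&0&0\\-\gamma^*&e&0\\-|\gamma|^2/2&\gamma&1
\end{pmatrix},\quad
h(\epsilon,u)=\diag(\epsilon^{-1},u,\epsilon).
$$
The group $G=\{g: gsg^*=s\}$ acts on $\RR^{n+1}$ on the right and preserves
$[v,w]=|vsw^*|$. The products $z(\gamma)h(\epsilon,u)$ form its block
triangular subgroup $B$.

To $y\in\RR^N$ attach the isotropic vector $\tilde y=(-|y|^2/2,\,y,\,1)$.
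Define $y\bar g\in\RR^N$ and $\beta(y,g)>0$ by
$$
\tilde y\,g=\pm\,\beta(y,g)\,\widetilde{y\bar g}.
$$
This makes sense for all $y$ but at most one, which we call the pole of $g$.
Since $[\tilde y,\tilde y']=|y-y'|^2/2$, we have
$|y\bar g-y'\bar g|^2\beta(y,g)\beta(y',g)=|y-y'|^2$. Letting $y'\to y$ gives
\begin{equation}\label{jac}
d(y\bar g)=\beta(y,g)^{-N}dy .
\end{equation}

The Lobachevsky space $\HH$ is the hyperboloid $psp^*=-1$, with $p$ and $-p$
identified. Its points are
$$
p(a,t)=t^{-1}\bigl(-(|a|^2+t^2)/2,\ a,\ 1\bigr),\qquad a\in\RR^N,\quad t>0.
$$
Multiplying out, we find
\begin{gather}
[p(a,t),\tilde y]=\frac{t^2+|y-a|^2}{2t},\label{pair}\\
p(a,t)\,z(\gamma)=p(a+\gamma,t),\qquad
p(a,t)\,h(\epsilon,u)=p(\epsilon^{-1}au,\ t/|\epsilon|).\label{Bact}
\end{gather}
The stabilizer $K$ of $o=p(0,\sqrt2)$ is a maximal compact subgroup of $G$. Let
$\HH^X$ be the set of Borel maps $x\mapsto p(a(x),t(x))$ with $a$, $t$ and
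$1/t$ bounded. The group $G^X$ acts on it pointwise, and transitively by
\eqref{Bact}.

\subsection{Harmonic measures and the canonical state}
The harmonic measure of $p\in\HH$ is the probability measure
$$
\omega_p(dy)=C_N\,[p,\tilde y]^{-N}dy
$$
on $\RR^N$. By \eqref{pair}, it is the image of $\omega_{p(0,1)}$ under
$y\mapsto a+ty$, so $C_N$ does not depend on $p$. We have
$[pg,\widetilde{y\bar g}]=[p,\tilde y]/\beta(y,g)$. Together with \eqref{jac},
this shows that $y\mapsto y\bar g$ carries $\omega_p$ to $\omega_{pg}$. It also
shows that the factors $\beta$ cancel in the ratio below. Hence the function
\begin{equation}\label{ell}
\ell(p,q)=\int\log\frac{[p,\tilde y]}{[q,\tilde y]}\ \omega_q(dy)
\quad\text{satisfies}\quad \ell(pg,qg)=\ell(p,q),\quad g\in G.
\end{equation}
The integrand is bounded, by \eqref{pair}.

For $0<\lambda<N$, the complementary series representation acts by
$$
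T^\lambda_g\varphi(y)=\varphi(y\bar g)\,\beta(y,g)^{\lambda/2-N},\qquad
\|\varphi\|^2=\iint|y-y'|^{-\lambda}\varphi(y)\overline{\varphi(y')}\,dy\,dy'.
$$
Harish-Chandra's formula \cite[Ch.~IV, Theorem 4.3]{H} for its spherical
function reads
$$
\psi_\lambda(g)=\int\Bigl(\frac{[og^{-1},\tilde y]}{[o,\tilde y]}
\Bigr)^{-\lambda/2}\omega_o(dy).
$$
The canonical state of $G$ is
$\exp(\partial_\lambda\psi_\lambda|_{\lambda=0})$, and that of $G^X$ is its
multiplicative integral:
\begin{equation}\label{Psi}
\Psi(g)=\exp\int_X\partial_\lambda\psi_\lambda(g(x))\big|_{\lambda=0}\,dm
=\exp\Bigl(-\frac12\int_X\ell\bigl(og(x)^{-1},o\bigr)\,dm\Bigr).
\end{equation}

\begin{DEF*}
The \emph{basic representation} is the unitary representation of $G^X$ that has
a cyclic unit vector with matrix coefficient $\Psi$.
\end{DEF*}

This property determines a representation up to equivalence. Existence will be
part of the proof.

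\subsection{Three integrals}
Write $\hat\sigma(c)=\int e^{i\la c,y\ra}\sigma(dy)$. On $\RR^N$, put
$$
d^*c=\frac{\Gamma(N/2)}{2\pi^{N/2}}\,\frac{dc}{|c|^N},\qquad
\kappa(c)=\frac1{\Gamma(N/2)}\int_0^\infty e^{-r-|c|^2/4r}\,r^{N/2-1}dr .
$$
In polar coordinates, $d^*c$ is $d|c|/|c|$ times the uniform probability on the
sphere, so it is invariant under dilations. The function $\kappa$ is radial,
positive and decreasing in $|c|$, and $\kappa(0)=1$. Moreover,
\begin{equation}\label{est}
1-\kappa(c)=O(|c|),\qquad \kappa(c)=O(e^{-|c|/2}).
\end{equation}
The first estimate holds because $e^{-r}r^{N/2-1}=O(r^{-1/2})$ and
$\int_0^\infty\min(1,|c|^2/4r)\,r^{-1/2}dr=2|c|$. The second holds because
$r+|c|^2/4r\ge r/2+|c|/2$.

\begin{LEM*}
For $t>0$ and $a,y\in\RR^N$,
\begin{gather}
\hat\omega_{p(a,t)}(c)=e^{i\la c,a\ra}\kappa(tc),\label{I1}\\
\int\bigl(e^{i\la c,y\ra}-1\bigr)\kappa(tc)\,d^*c
=-\tfrac12\log\bigl(1+|y|^2/t^2\bigr),\label{I2}\\
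\int\bigl(\kappa(tc)-\kappa(2c)\bigr)\,d^*c=\log(2/t).\label{I3}
\end{gather}
The last integrand has constant sign.
\end{LEM*}

\begin{proof}
Equation \eqref{I3} is Frullani's integral. In the other two we may take $t=1$
and $a=0$. The function $e^{-|c|^2/4r}$ is the Fourier transform of the density
$(r/\pi)^{N/2}e^{-r|y|^2}$. So $\kappa$ is the Fourier transform of a
probability density proportional to
$\int_0^\infty e^{-r(1+|y|^2)}r^{N-1}dr=\Gamma(N)(1+|y|^2)^{-N}$, which is
\eqref{I1}. The substitution $r=|c|^2/4\tau$ gives
$$
\kappa(c)\,d^*c=\frac12\Bigl(\int_0^\infty(4\pi\tau)^{-N/2}e^{-|c|^2/4\tau}\,
e^{-\tau}\frac{d\tau}\tau\Bigr)dc .
$$
By Fubini's theorem, the left side of \eqref{I2} is therefore
$\frac12\int_0^\infty(e^{-\tau|y|^2}-1)e^{-\tau}d\tau/\tau$. This is again a
Frullani integral, equal to $-\frac12\log(1+|y|^2)$.
\end{proof}

\section{The measure $\nu$ on the space of atomic vector measures}

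\subsection{The measures $\mu$ and $\nu$}
Let $\Phi$ be the set of measures $\xi=\sum c_i\delta_{x_i}$ with distinct
$x_i\in X$, with $c_i\in\RR^N\setminus0$, and with $\sum|c_i|<\infty$. For a
bounded Borel map $\gamma\colon X\to\RR^N$, put
$\la\xi,\gamma\ra=\sum\la c_i,\gamma(x_i)\ra$. We give $\Phi$ the standard
Borel structure of the configurations $\{(x_i,c_i)\}$. It is generated by the
functions $\xi\mapsto\xi(A)$, $A\subset X$ Borel, because countably many of
them separate points.

Let $\mu$ be the law of $\sum c_i\delta_{x_i}$, where $\{(x_i,c_i)\}$ is a
Poisson process with intensity $d\Lambda=dm(x)\,\kappa(2c)\,d^*c$. This sum
lies in $\Phi$ almost surely, since $m$ has no atoms and
$\int|c|\,d\Lambda<\infty$. We shall use Campbell's formula: \emph{if $F$ is
complex-valued and $F-1\in L^1(\Lambda)$, then $\prod F(x_i,c_i)$ converges
absolutely almost surely, is integrable, and}
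\begin{equation}\label{camp}
\int\prod_iF(x_i,c_i)\,d\mu=\exp\int(F-1)\,d\Lambda .
\end{equation}
(Expand $\prod(1+(F-1))$ and use that the $k$th factorial moment measure of the
process is $\Lambda^{\otimes k}$ \cite[Corollary 4.10]{LP}.)

\begin{DEF*}
The generalized Lebesgue measure on $\Phi$ is
$$
d\nu(\xi)=2^{-m(X)}\prod_i\kappa(2c_i)^{-1}\,d\mu(\xi).
$$
\end{DEF*}

The product is finite and positive by \eqref{est}. These are the measures of
\cite[\S\S4.2, 4.4]{VG05}. Indeed, by \eqref{camp} and \eqref{I2}, the Fourier
transform of $\mu$ is $\exp(-\frac12\int\log(1+|\gamma|^2/4)\,dm)$, and the
defining integral of $\kappa(2c)$ is the usual one for
$2|c|^{N/2}K_{N/2}(2|c|)/\Gamma(N/2)$, which is $1/V_{N/2}(|c|)$ in the
notation used there. A given $m$-null set almost surely carries no atom of
$\xi$, so currents and partitions of $X$ are taken modulo null sets.

A finite complex measure on $\Phi$ is determined by its Fourier transform at
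step functions $\gamma$, since this fixes its values on cylinder sets. Applying
this to the measure $w\bar f\,d\nu$, where $f\in L^2(\nu)$, we get:
\begin{itemize}
\item[(T)] \emph{If $w\in L^2(\nu)$ is nonzero almost everywhere, then the
functions $w\,e^{i\la\xi,\gamma\ra}$, with $\gamma$ a step function, are total
in $L^2(\nu)$.}
\end{itemize}

\subsection{The product formula}
For a positive Borel function $t$ with $t$ and $1/t$ bounded, put
$\kappa_t(\xi)=\prod_i\kappa(t(x_i)c_i)$. Then $0<\kappa_t\le1$.

\begin{THM}\label{thm:prod}
Let $(\sigma_x)_{x\in X}$ be a Borel family of probability measures on $\RR^N$
with $\sup_x\int|y|^{1/2}\sigma_x(dy)<\infty$. Then
\begin{multline}\label{prod}
\int\kappa_t(\xi)\prod_i\hat\sigma_{x_i}(c_i)\,d\nu(\xi)\\
=\exp\Bigl(-\frac12\int_X\int\log\bigl(t(x)^2+|y|^2\bigr)\,
\sigma_x(dy)\,dm(x)\Bigr),
\end{multline}
and the integral on the left converges absolutely.
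\end{THM}

\begin{proof}
Apply \eqref{camp} to $F(x,c)=\kappa(t(x)c)\hat\sigma_x(c)/\kappa(2c)$. We have
$$
(F-1)\,\kappa(2c)=\kappa(tc)\int\bigl(e^{i\la c,y\ra}-1\bigr)\sigma_x(dy)
+\bigl(\kappa(tc)-\kappa(2c)\bigr).
$$
The first term is absolutely integrable for $\sigma_x(dy)\,d^*c\,dm(x)$, by
\eqref{est} and the bound $|e^{i\la c,y\ra}-1|\le2|c|^{1/2}|y|^{1/2}$. The
second is absolutely integrable for $d^*c\,dm(x)$, by \eqref{I3}. By \eqref{I2}
and \eqref{I3}, integration in $c$ gives
$$
\log2-\frac12\int\log(t^2+|y|^2)\,\sigma_x(dy).
$$
Now integrate over $X$. The term $\log 2$ cancels the factor $2^{-m(X)}$ in the
definition of $\nu$.
\end{proof}

Taking $\sigma_x=\delta_{\gamma(x)}$, we obtain
\begin{equation}\label{FT}
\int e^{i\la\xi,\gamma\ra}\kappa_t(\xi)\,d\nu(\xi)
=\exp\Bigl(-\frac12\int_X\log\bigl(t^2+|\gamma|^2\bigr)\,dm\Bigr).
\end{equation}

\subsection{Invariance of $\nu$}
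For a current $h(\epsilon,u)\in G^X$, put
$$
\epsilon\xi u=\sum\epsilon(x_i)\,c_i\,u(x_i)\,\delta_{x_i},\qquad
\Delta(\epsilon)=\exp\int_X\log|\epsilon|\,dm .
$$

\begin{PROP}\label{prop:inv}
The image $\nu'$ of $\nu$ under $\xi\mapsto\epsilon\xi u$ is
$\Delta(\epsilon)^{-1}\nu$.
\end{PROP}

\begin{proof}
This substitution in the integrand of \eqref{FT} replaces $(t,\gamma)$ by
$(|\epsilon|t,\ \epsilon\gamma u^{-1})$, and so divides the right side by
$\Delta(\epsilon)$. Thus the finite measures $\kappa_t\nu'$ and
$\Delta(\epsilon)^{-1}\kappa_t\nu$ have the same Fourier transform. It remains
to divide by $\kappa_t>0$.
\end{proof}

\subsection{Finite-dimensional projections of $\nu$}
From now on, $\alpha$ denotes a Borel partition $X=X_1\cup\dots\cup X_l$ in
which every $\lambda_j=m(X_j)$ lies in $(0,N)$. Since $m$ has no atoms, every
finite partition has a refinement of this kind. Put $\xi^j=\xi(X_j)$, and let
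$\nu_\alpha$ be the image of $\nu$ under $\xi\mapsto(\xi^1,\dots,\xi^l)$.

\begin{PROP}\label{prop:proj}
We have
$$
d\nu_\alpha=\prod_{j=1}^l
\frac{2^{-\lambda_j}\,\Gamma((N-\lambda_j)/2)}{\pi^{N/2}\,\Gamma(\lambda_j/2)}
\,|\xi^j|^{\lambda_j-N}d\xi^j .
$$
\end{PROP}

\begin{proof}
Take $t$ constant. By \eqref{FT}, the image of $\kappa_t\nu$ has Fourier
transform $\prod_j(t^2+|y_j|^2)^{-\lambda_j/2}$. Since
$$
(t^2+|y|^2)^{-\lambda/2}
=\frac1{\Gamma(\lambda/2)}\int_0^\infty
e^{-rt^2}e^{-r|y|^2}r^{\lambda/2-1}dr,
$$
this image has density
$$
\prod_j\frac1{\Gamma(\lambda_j/2)}\int_0^\infty
e^{-rt^2}(4\pi r)^{-N/2}e^{-|\xi^j|^2/4r}\,r^{\lambda_j/2-1}dr .
$$
Let $t\downarrow0$. Then $\kappa_t\uparrow1$, because
$1-\kappa_t=O(t\sum|c_i|)$ by \eqref{est}. By monotone convergence,
$\nu_\alpha$ has the density above with $t=0$, which is a product of gamma
integrals.
\end{proof}

We regard $L^2(\nu_\alpha)$ as a subspace of $L^2(\nu)$, with orthogonal
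projection $P_\alpha$. These subspaces increase under refinement. Their union
is dense: fix one partition and apply (T) to $w=\exp(-\sum|\xi^j|^2)$.

\section{The basic representation in $L^2(\nu)$}

\subsection{The subgroup $B^X$}
For $b=z(\gamma)h(\epsilon,u)\in B^X$, put
\begin{equation}\label{U}
U_bf(\xi)=\Delta(\epsilon)^{1/2}\,e^{i\la\xi,\gamma\ra}f(\epsilon\xi u).
\end{equation}

\begin{THM}\label{thm:B}
The operators \eqref{U} form an irreducible unitary representation of $B^X$ in
$L^2(\nu)$.
\end{THM}

\begin{proof}
The group law follows from
$h(\epsilon,u)z(\gamma)=z(\epsilon\gamma u^{-1})h(\epsilon,u)$, and unitarity
from Proposition~\ref{prop:inv}.

Let a bounded operator $A$ commute with every $U_b$. The currents in $B^X$ that
are constant on the cells of $\alpha$ preserve $L^2(\nu_\alpha)$, so they
commute with the operator $P_\alpha A$ on that space. In particular, this
operator commutes with multiplication by every character of $(\RR^N)^l$, and
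hence is multiplication by a function. The function is invariant under the
group $(\RR^*\times O(N))^l$. This group is transitive on
$(\RR^N\setminus0)^l$, where $\nu_\alpha$ is equivalent to Lebesgue measure by
Proposition~\ref{prop:proj}. So the function is almost everywhere constant.
Passing to common refinements shows that the constant is the same for all
$\alpha$. Since the union of the spaces $L^2(\nu_\alpha)$ is dense, $A$ is
scalar.
\end{proof}

\subsection{Extension to $G^X$}
For $p=p(a,t)\in\HH^X$, define
$$
\Omega_p(\xi)=\Delta(2t)^{1/2}\,e^{-i\la\xi,a\ra}\kappa_t(\xi)
=\Delta(2t)^{1/2}\prod_i\overline{\hat\omega_{p(x_i)}(c_i)},
$$
where the second equality is \eqref{I1}. This function is bounded, and it is
integrable by \eqref{FT}, so it lies in $L^2(\nu)$. By (T), the functions
$\Omega_p$ are total, even for fixed $t$. By \eqref{Bact} and \eqref{U},
\begin{equation}\label{Bcov}
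U_b\Omega_p=\Omega_{pb^{-1}},\qquad b\in B^X .
\end{equation}
If we translate $\sigma_x$ by $-a(x)$ in \eqref{prod} and use \eqref{pair}, the
product formula becomes
\begin{equation}\label{key}
\int\Omega_p(\xi)\prod_i\hat\sigma_{x_i}(c_i)\,d\nu
=\exp\Bigl(-\frac12\int_X\int\log[p(x),\tilde y]\ \sigma_x(dy)\,dm(x)\Bigr).
\end{equation}

\begin{PROP}\label{prop:gram}
There is a constant $M>0$ such that, for all $p,q\in\HH^X$,
$$
\la\Omega_p,\Omega_q\ra
=M\exp\Bigl(-\frac12\int_X\ell\bigl(p(x),q(x)\bigr)\,dm(x)\Bigr).
$$
\end{PROP}

\begin{proof}
Write $q=p(a',t')$ and take $\sigma_x=\omega_{q(x)}$ in \eqref{key}. The moment
condition holds, since these measures have density $O(|y|^{-2N})$ at infinity,
uniformly in $x$. We obtain
$$
\la\Omega_p,\Omega_q\ra=\exp\Bigl(-\frac12\int_X\Bigl(\ell(p,q)
+\int\log\frac{[q,\tilde y]}{2t'}\ \omega_q(dy)\Bigr)dm\Bigr).
$$
The substitution $y\mapsto a'+t'y$ turns the inner integral into
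$\int\log\frac{1+|y|^2}4\,\omega_{p(0,1)}(dy)$, which depends only on $N$.
\end{proof}

\begin{THM}\label{thm:G}
The formula
$$
U_g\Omega_p=\Omega_{pg^{-1}},\qquad g\in G^X,\quad p\in\HH^X,
$$
defines an irreducible unitary representation of $G^X$ in $L^2(\nu)$. It
extends \eqref{U} and is equivalent to the basic representation.
\end{THM}

\begin{proof}
By Proposition~\ref{prop:gram} and \eqref{ell}, the map
$\Omega_p\mapsto\Omega_{pg^{-1}}$ of a total set onto itself preserves scalar
products. So it extends uniquely to a unitary operator $U_g$. The group law
holds on the vectors $\Omega_p$, and hence everywhere. By \eqref{Bcov}, this
representation extends \eqref{U}, so it is irreducible by
Theorem~\ref{thm:B}. Finally, Proposition~\ref{prop:gram} and \eqref{Psi} give
$\la U_g\Omega_o,\Omega_o\ra=M\Psi(g)$. Thus $M^{-1/2}\Omega_o$ is a cyclic unit
vector with matrix coefficient $\Psi$.
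\end{proof}

\subsection{Step currents and the involution}
Fix $\alpha$. For $\varphi=\varphi_1\otimes\dots\otimes\varphi_l$ with
$\varphi_j\in C_c^\infty(\RR^N)$, put
$$
W\varphi(\xi)=\prod_j\int\varphi_j(y)\,e^{-i\la\xi^j,y\ra}dy
\ \in L^2(\nu_\alpha).
$$
Computing $\int|W\varphi|^2\kappa_t\,d\nu$ by \eqref{FT} and letting
$t\downarrow0$ shows that $W$ is isometric for the norm of
$T^{\lambda_1}\otimes\dots\otimes T^{\lambda_l}$. It is the Fourier transform
that leads to the commutative model of this tensor product.

\begin{THM}\label{thm:I}
Let $g\in G^X$ take the constant value $g_j$ on $X_j$ for each $j$. If each
$\varphi_j$ vanishes near the pole of $g_j^{-1}$, then
\begin{equation}\label{step}
U_gW\varphi=W\bigl(T^{\lambda_1}_{g_1}\varphi_1\otimes\dots\otimes
T^{\lambda_l}_{g_l}\varphi_l\bigr).
\end{equation}
Such vectors $W\varphi$ are total in $L^2(\nu_\alpha)$. Hence $U_g$ preserves
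$L^2(\nu_\alpha)$ and acts there as
$T^{\lambda_1}_{g_1}\otimes\dots\otimes T^{\lambda_l}_{g_l}$ in the commutative
model.
\end{THM}

\begin{proof}
Let $\varphi'$ be the tensor product on the right of \eqref{step}. Its factors
lie in $C_c^\infty$ by the condition on supports. For $y=(y_1,\dots,y_l)$, take
$\sigma_x=\delta_{y_j}$ on $X_j$ in \eqref{key}. By Fubini's theorem,
$$
\la\Omega_p,W\varphi\ra=\int\overline{\varphi(y)}\,R_p(y)\,dy,\qquad
R_p(y)=\prod_j\exp\Bigl(-\frac12\int_{X_j}\log[p(x),\tilde y_j]\,dm\Bigr).
$$
By the definition of $\beta$,
$$
R_{pg^{-1}}(y)=R_p(y_1\bar g_1,\dots,y_l\bar g_l)
\prod_j\beta(y_j,g_j)^{-\lambda_j/2}.
$$
So the change of variables \eqref{jac} gives
$$
\la\Omega_{pg^{-1}},W\varphi'\ra=\la\Omega_p,W\varphi\ra
=\la\Omega_{pg^{-1}},U_gW\varphi\ra .
$$
Since the vectors $\Omega_p$ are total, \eqref{step} follows.

Totality can be checked one factor at a time. The weight $|\xi|^{\lambda-N}$ on
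$\RR^N$ is integrable on the unit ball and bounded outside it. So the weighted
$L^2$ norm of the Fourier transform of $\varphi_j$ is
$O(\|\varphi_j\|_{L^1}+\|\varphi_j\|_{L^2})$. Test functions vanishing near a
given point approximate any Schwartz function in $L^1\cap L^2$, and Schwartz
functions are dense in the weighted space.
\end{proof}

\begin{COR*}
Let $I=U_s$ and $f=W\varphi$, where each $\varphi_j$ vanishes near $0$. Then,
for all sufficiently small $\delta>0$,
$$
If(\xi^1,\dots,\xi^l)=\int f(\eta^1,\dots,\eta^l)
\prod_jA^{\lambda_j}_\delta(\xi^j,\eta^j)\,d\eta^j,
$$
where, with $w=r\xi+2r^{-1}\eta$,
$$
A^\lambda_\delta(\xi,\eta)=\Bigl(\frac2\pi\Bigr)^{\frac{n-1}2}2^{-\lambda/2}
\int_\delta^{1/\delta}r^{\lambda-n}\,|w|^{-\frac{n-3}2}
J_{\frac{n-3}2}(|w|)\,dr .
$$
\end{COR*}

\begin{proof}
It suffices to treat one factor. The function
$T^\lambda_s\varphi(y)=\varphi(-2y/|y|^2)\,(|y|^2/2)^{\lambda/2-N}$ is
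supported in an annulus $\delta<|y|<1/\delta$. Fourier inversion for $\varphi$
turns \eqref{step} into an integral operator with kernel
$$
(2\pi)^{-N}\int_{\delta<|y|<1/\delta}
e^{-i\la\xi+2\eta/|y|^2,\ y\ra}\,(|y|^2/2)^{\lambda/2-N}dy .
$$
Put $y=r\theta$ with $|\theta|=1$. The surface integral of
$e^{-i\la w,\theta\ra}$ over the unit sphere is
$(2\pi)^{N/2}|w|^{1-N/2}J_{N/2-1}(|w|)$, which gives the formula.
\end{proof}

This is the kernel of \cite[Theorem 5.2]{VG05}. The truncation specifies how
the integral over $(0,\infty)$ written there is to be understood; that integral
need not converge absolutely. Parts (a), (b) and (c) are now proved.

\section{Appendices}

\subsection{Comparison with the Fock model}
Before integration over $X$, the computations in Theorem~\ref{thm:prod} and
Proposition~\ref{prop:gram} say that, for points $p,q\in\HH$ with second
coordinates $t,t'$,
$$
\int\bigl(\overline{\hat\omega_p(c)}\,\hat\omega_q(c)-\kappa(2c)\bigr)\,d^*c
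=C-\tfrac12\log(tt')-\tfrac12\ell(p,q),
$$
where $C$ depends only on $N$. Combining the cases $(p,p)$, $(q,q)$ and
$(p,q)$, we get
$$
\ell(p,q)=\int|\hat\omega_p-\hat\omega_q|^2\,d^*c .
$$
Now $L^2(d^*c)$ is the space of the special representation in its commutative
model. By \cite{VG06}, the cocycle of that representation is, up to a constant
factor, the coboundary of the $K$-invariant function
$\kappa(\sqrt2\,c)=\hat\omega_o(c)$. Up to the sign convention in the Fourier
transform, this coboundary is $\chi(g)=\hat\omega_{og^{-1}}-\hat\omega_o$.
Therefore
$$
\Psi(g)=\exp\Bigl(-\frac12\int_X\|\chi(g(x))\|^2\,dm\Bigr),
$$
which is the vacuum coefficient of the Fock representation built from $\chi$.

\subsection{On the closed formula for the state}
In the present notation, the function printed in \cite[(2.2)]{VG05} is
$$
\Psi_0(g)=\exp\Bigl(-\frac12\int_X\log[og(x)^{-1},o]\,dm\Bigr).
$$
Let $[p,o]=\cosh r$. Since $\omega_o$ is $K$-invariant, the ratio
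$[p,\tilde y]/[o,\tilde y]$ has under $\omega_o$ the law of
$\cosh r-\zeta_1\sinh r$, with $\zeta$ uniform on the unit sphere of $\RR^n$.
By Jensen's inequality, $\ell(p,o)<\log\cosh r$ for $r>0$. Hence
$\Psi(g)>\Psi_0(g)$ unless $g\in K^X$. For example, when $n=2$ the canonical
state of $G$ is $1/\cosh(r/2)$, while the closed formula gives
$(\cosh r)^{-1/2}$.

\begin{PROP}
Every $K^X$-invariant vector of $L^2(\nu)$ is a multiple of $\Omega_o$.
Consequently, no unit vector has matrix coefficient $\Psi_0$.
\end{PROP}

\begin{proof}
By Theorem~\ref{thm:I}, $P_\alpha$ sends $K^X$-invariant vectors to
$K^l$-invariant vectors of $T^{\lambda_1}\otimes\dots\otimes T^{\lambda_l}$.
The latter form a line, because each complementary series representation has
exactly one spherical vector up to a factor. On a given two-dimensional
subspace of $L^2(\nu)$, the projection $P_\alpha$ is injective once $\alpha$ is
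fine enough. This proves the first assertion. A unit vector with coefficient
$\Psi_0$ would be $K^X$-invariant, as $\Psi_0=1$ on $K^X$. Its coefficient
would then be $\Psi\ne\Psi_0$.
\end{proof}

The proof of \cite[Theorem 5.3]{VG05} checks that the vector
$(d\mu/d\nu)^{1/2}$ has coefficient $\Psi_0$ on unipotent currents. That is
true, but the vector is not $K^X$-invariant. The vacuum vector is instead a
multiple of a dilate of the density itself, since $d\mu/d\nu=\Omega_{p(0,2)}$.

\begin{thebibliography}{99}

\bibitem{GGV85} I.~M.~Gelfand, M.~I.~Graev, A.~M.~Vershik, \emph{Models of
representations of current groups}, in: Representations of Lie Groups and Lie
Algebras, Akad\'emiai Kiad\'o, Budapest, 1985, 121--179.

\bibitem{H} S.~Helgason, \emph{Groups and Geometric Analysis}, Academic Press,
1984.

\bibitem{LP} G.~Last, M.~Penrose, \emph{Lectures on the Poisson Process},
Cambridge University Press, 2017.

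\bibitem{TVY} N.~Tsilevich, A.~Vershik, M.~Yor, \emph{An infinite-dimensional
analogue of the Lebesgue measure and distinguished properties of the gamma
process}, J. Funct. Anal. \textbf{185} (2001), 274--296.

\bibitem{V07} A.~M.~Vershik, \emph{Does there exist the Lebesgue measure in the
infinite-dimensional space?}, arXiv:math-ph/0703033.

\bibitem{VGG73} A.~M.~Vershik, I.~M.~Gelfand, M.~I.~Graev,
\emph{Representations of the group $SL(2,R)$, where $R$ is a ring of
functions}, Russian Math. Surveys \textbf{28}:5 (1973), 87--132.

\bibitem{VGG74} A.~M.~Vershik, I.~M.~Gelfand, M.~I.~Graev, \emph{Irreducible
representations of the group $G^X$ and cohomologies}, Funct. Anal. Appl.
\textbf{8} (1974), 151--153.

\bibitem{VGG83} A.~M.~Vershik, I.~M.~Gelfand, M.~I.~Graev, \emph{A commutative
model of representation of the group of flows $SL(2,\RR)^X$ that is connected
with a unipotent subgroup}, Funct. Anal. Appl. \textbf{17} (1983), 137--139.

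\bibitem{VG05} A.~M.~Vershik, M.~I.~Graev, \emph{The basic representation of
the current group $O(n,1)^X$ in the $L^2$ space over the generalized Lebesgue
measure}, arXiv:math/0503404.

\bibitem{VG06} A.~M.~Vershik, M.~I.~Graev, \emph{The structure of complementary
series and special representations of the groups $O(n,1)$ and $U(n,1)$},
arXiv:math/0610215.

\bibitem{VG08} A.~M.~Vershik, M.~I.~Graev, \emph{Integral models of unitary
representations of current groups with values in semidirect products},
Funktsional. Anal. i Prilozhen. \textbf{42}:4 (2008), 37--49; arXiv:0809.1387.

\bibitem{VG09} A.~M.~Vershik, M.~I.~Graev, \emph{Integral models of
representations of the current groups of simple Lie groups}, Russian Math.
Surveys \textbf{64}:2 (2009), 205--271.

\bibitem{VG11} A.~M.~Vershik, M.~I.~Graev, \emph{Poisson model of the Fock
space and representations of current groups}, St.~Petersburg Math. J.
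\textbf{23} (2012), 459--510.

\bibitem{VG13} A.~M.~Vershik, M.~I.~Graev, \emph{Special representations of
nilpotent Lie groups and the associated Poisson representations of current
groups}, Moscow Math. J. \textbf{13} (2013), 345--360; arXiv:1204.0477.

\end{thebibliography}
\end{document}
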